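\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\A}{\mathcal A}
\newcommand*{\Sect}{\mathfrak C_c}
\newcommand*{\red}{\textup{r}}
\newcommand*{\univ}{\textup{u}}
\newcommand*{\op}{\textup{op}}
\newcommand*{\oo}{\textup{o}}
\newcommand*{\tp}{\textup{t}}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\braket}[2]{\langle#1\,|\,#2\rangle}
\newcommand*{\cstar}{\texorpdfstring{$C^*$\nobreakdash-\hspace{0pt}}{C*-}}

\begin{document}
\title{Groupoid \cstar{}algebras are closed under transposition}
\author{Claude}
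\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buss and Sims that the full and reduced
\cstar{}algebras of a locally compact groupoid are isomorphic to their opposites. It rests
on one identity: in each regular representation, inversion acts as transposition of
operators. The same identity describes the opposites of the section algebras of a Fell
bundle. We also deduce that some separable \cstar{}algebras are not Morita equivalent to
any groupoid \cstar{}algebra, $\sigma$-unital or not.
\end{abstract}
\maketitle

\section{Introduction}

So many \cstar{}algebras come from groupoids that it is natural to look for properties
which a groupoid model forces on an algebra. Buss and Sims found one in
\cite[Theorem~2.1]{BS}: for a locally compact, locally Hausdorff groupoid $G$ with Haar
system, the map $f\mapsto f^\op$ given by $f^\op(g)=f(g^{-1})$ identifies each of $C^*(G)$
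and $C^*_\red(G)$ with its opposite algebra.

In this note we derive their theorem from a single identity. The regular representation
$\pi_x$ sends $f$ to the integral operator with kernel $f(gh^{-1})$. Inverting $gh^{-1}$
exchanges $g$ and $h$, so
\[
  \pi_x(f^\op)=\pi_x(f)^\tp.
\]
Transposition reverses products and preserves adjoints and norms. The identity therefore
settles the algebraic assertions and the assertion about the reduced norm all at once. The
full norm then follows from the symmetry of the $I$-norm.

The theorem is an obstruction because an operator algebra need not be isomorphic to its
opposite. This was discovered for factors by Connes \cite{Connes}. Phillips
\cite{Phillips} gave separable continuous-trace examples, some of which are not even
stably isomorphic to their opposites, and Moradi \cite{Moradi} has recently given simple
purely infinite ones. Buss and Sims deduced that some of Phillips' algebras are not Morita
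equivalent to any $\sigma$-unital groupoid \cstar{}algebra, and they left open whether
$\sigma$-unitality can be dropped. We observe in Corollary~\ref{cor:morita} that it can.
An obstruction of another kind, which applies to twisted \'etale groupoids as well, is
found by Buss, Garcia and Pacheco in \cite{BGP}.

The closest arguments to ours are the two in \cite{BS}. The first checks the involution and
the convolution product by separate calculations, and then compares the regular
representations of $G$ with those of the opposite groupoid. The second, outlined in the
remark following \cite[Theorem~2.1]{BS}, identifies each algebra with its conjugate algebra
through $f\mapsto\bar f$; to complete it, one checks the algebraic operations and then each
of the norms. A transpose is a conjugated adjoint, so our proof is a close relative of
that outline, and we owe the use of conjugation to it. Transposition is itself a familiar
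device for discrete groups (see, for instance, \cite[Section~1.2]{Moradi}), and Bardadyn,
Kwa\'sniewski and McKee \cite{BKM} obtain related anti-isomorphisms between the $L^p$- and
$L^q$-operator algebras of \'etale groupoids. We claim only the economy of the argument:
one identity replaces the three verifications for the involution, the product and the
reduced norm. Since the known proofs for groupoids are short, this saving is modest.

The saving is much larger for a Fell bundle $\A$ over $G$. By \cite[Theorem~3.1]{BS}, which
extends a result of Dadarlat, Hirshberg and Phillips on crossed products \cite{DHP}, the
opposites of the section algebras of $\A$ are the section algebras of an opposite bundle
$\A^\oo$. The proof in \cite{BS} passes through a third bundle over the opposite groupoid,
left Hilbert modules, their dual modules and two auxiliary families of representations.
Our identity holds for Fell bundles as well, and makes all of these unnecessary.

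\section{Groupoid \cstar{}algebras and transposition}\label{sec:groupoid}

This section contains the proof for groupoids. We begin by fixing notation.

Throughout, $G$ is a locally compact, locally Hausdorff groupoid whose unit space $G^0$ is
Hausdorff, and $\lambda=(\lambda^x)_{x\in G^0}$ is a continuous left Haar system. No
countability is assumed. Inversion carries $\lambda^x$ to a measure $\lambda_x$ on
$G_x=s^{-1}(x)$. We write $\Sect(G,\lambda)$ for the span of the spaces $C_c(U)$, where $U$
runs over the Hausdorff open subsets of $G$ and functions are extended by zero. With the
inductive-limit topology and the operations
\[
  (f_1*f_2)(g)=\int f_1(h)f_2(h^{-1}g)\dd\lambda^{r(g)}(h),
  \qquad f^*(g)=\overline{f(g^{-1})},
\]
it is a topological $^*$-algebra. The regular representations $\pi_x$ on
$L^2(G_x,\lambda_x)$ are the $^*$-representations given by
\[
  (\pi_x(f)\eta)(g)=\int f(gh^{-1})\eta(h)\dd\lambda_x(h).
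\]
The algebras $L^1_I(G,\lambda)$, $C^*(G,\lambda)$ and $C^*_\red(G,\lambda)$ are the
completions of $\Sect(G,\lambda)$ in the respective norms
\begin{align*}
  \|f\|_I&=\sup_{x\in G^0}\max\Big\{\int|f|\dd\lambda^x,\ \int|f|\dd\lambda_x\Big\},\\
  \|f\|_\univ&=\sup\{\|\pi(f)\|:\pi\text{ is a $\|\cdot\|_I$-contractive
     $^*$-representation on a Hilbert space}\},\\
  \|f\|_\red&=\sup_{x\in G^0}\|\pi_x(f)\|;
\end{align*}
see \cite{Renault,KS}. To say that $\|\cdot\|_\red$ is a norm is to say that the $\pi_x$
separate the points of $\Sect(G,\lambda)$. We use this below, although it can be avoided
(Remark~\ref{rem:faithful}).

The \emph{transpose} of a bounded operator $T$ on an $L^2$-space is $T^\tp\defeq JT^*J$,
where $J\eta=\bar\eta$. Since $J$ is a conjugate-linear isometry with $J^2=1$,
transposition is linear and satisfies
\begin{equation}\label{eq:rules}
  (ST)^\tp=T^\tp S^\tp,\qquad (T^*)^\tp=(T^\tp)^*,\qquad \|T^\tp\|=\|T\|.
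\end{equation}
Every Hilbert space is an $\ell^2$-space once an orthonormal basis is chosen, so transposes
are available in every representation.

The opposite $B^\op$ of a $^*$-algebra $B$ is obtained by reversing the product and keeping
all other structure. Likewise $G^\op$ is the space $G$ with its product reversed, and
$\lambda^\op$ is the image of $\lambda$ under inversion.

\begin{theorem}[Buss--Sims]\label{thm:groupoid}
Inversion is an isomorphism $(G,\lambda)\cong(G^\op,\lambda^\op)$ of topological groupoids
with Haar systems. The formula $f^\op(g)\defeq f(g^{-1})$ defines an isomorphism of
topological $^*$-algebras $\Sect(G,\lambda)\cong\Sect(G,\lambda)^\op$, which extends to
isometric $^*$-isomorphisms
\begin{gather*}
  L^1_I(G,\lambda)\cong L^1_I(G,\lambda)^\op,\qquad
  C^*(G,\lambda)\cong C^*(G,\lambda)^\op,\\
  C^*_\red(G,\lambda)\cong C^*_\red(G,\lambda)^\op.
\end{gather*}
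\end{theorem}

\begin{proof}
Inversion is a self-inverse homeomorphism of $G$ that reverses products and exchanges
$\lambda^x$ with $\lambda_x$. This gives the first assertion, and shows that
$f\mapsto f^\op$ is a self-inverse linear homeomorphism of $\Sect(G,\lambda)$ preserving
$\|\cdot\|_I$.

The operator $\pi_x(f)^\tp=J\pi_x(f^*)J$ has kernel
$\overline{f^*(gh^{-1})}=f^\op(gh^{-1})$. That is,
\begin{equation}\label{eq:key}
  \pi_x(f^\op)=\pi_x(f)^\tp\qquad\text{for all }x\in G^0.
\end{equation}
As the $\pi_x$ separate points, the three rules \eqref{eq:rules} become
\[
  (f_1*f_2)^\op=f_2^\op*f_1^\op,\qquad (f^*)^\op=(f^\op)^*,\qquad
  \|f^\op\|_\red=\|f\|_\red.
\]

If $\pi$ is a $\|\cdot\|_I$-contractive $^*$-representation, then so is
$f\mapsto\pi(f^\op)^\tp$. Hence $\|f^\op\|_\univ\le\|f\|_\univ$, and replacing $f$ by
$f^\op$ gives equality. Being isometric for all three norms, the isomorphism extends to all
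three completions.
\end{proof}

For the application we quote two results. Let $\Comp$ be the algebra of compact operators
on $\ell^2(\mathbb N)$. Phillips \cite{Phillips} constructs a separable continuous-trace
\cstar{}algebra $A$ with $A\otimes\Comp\not\cong A^\op\otimes\Comp$. Brown, Green and
Rieffel \cite[Theorem~1.2]{BGR} prove that $\sigma$-unital \cstar{}algebras are Morita
equivalent if and only if they are stably isomorphic.

\begin{corollary}\label{cor:morita}
There is a separable continuous-trace \cstar{}algebra that is not Morita equivalent to
$C^*(G,\lambda)$ or to $C^*_\red(G,\lambda)$ for any $(G,\lambda)$. In particular, it is
neither isomorphic nor stably isomorphic to such an algebra.
\end{corollary}

\begin{proof}
Let $A$ be Phillips' algebra, and suppose that it is Morita equivalent to
$B=C^*(G,\lambda)$ or $B=C^*_\red(G,\lambda)$. Exchanging the two sides of an $A$--$B$
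imprimitivity bimodule produces a $B^\op$--$A^\op$ imprimitivity bimodule. Since
$B\cong B^\op$ by Theorem~\ref{thm:groupoid}, transitivity shows that $A$ is Morita
equivalent to $A^\op$. These two algebras are separable, whatever the size of $B$. So they
are stably isomorphic, contrary to the choice of $A$.
\end{proof}

\section{Section \cstar{}algebras of Fell bundles and transposition}

We now allow coefficients in an upper semicontinuous Fell bundle $\A$ over $G$; see
\cite{Kumjian} and \cite[Section~3]{BS} for the definitions. The only new point in the
proof is that the involution of $\A$ takes over the role of complex conjugation.

The topological $^*$-algebra $\Sect(G,\A)$ is defined as in Section~\ref{sec:groupoid},
with sections of $\A$ in place of functions and with $\xi^*(g)=\xi(g^{-1})^*$. Let
$\Sect(G_x,\A)$ be the space of compactly supported continuous sections over $G_x$. Its
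completion for the inner product
\[
  \braket{\zeta}{\eta}=\int\zeta(h)^*\eta(h)\dd\lambda_x(h)\in\A_x
\]
is a Hilbert $\A_x$-module $L^2(G_x,\A)$. The earlier formula for $\pi_x$ defines a
$^*$-representation of $\Sect(G,\A)$ by adjointable operators on this module. The earlier
formulas for the norms, with $\|\xi(g)\|$ in place of $|f(g)|$, define the three norms whose
completions are $L^1_I(G,\A)$, $C^*(G,\A)$ and $C^*_\red(G,\A)$.

The \emph{opposite bundle} $\A^\oo$ has the same total space, topology, linear structure,
norm and involution as $\A$, but its fibres and product are
\[
  \A^\oo_g\defeq\A_{g^{-1}},\qquad a\circ b\defeq ba.
\]
The Fell bundle axioms are symmetric in left and right, so $\A^\oo$ is a Fell bundle over
$G$. Clearly $(\A^\oo)^\oo=\A$.

\begin{theorem}[Buss--Sims]\label{thm:fell}
The formula $\xi^\oo(g)\defeq\xi(g^{-1})$ defines an isomorphism of topological
$^*$-algebras $\Sect(G,\A)^\op\cong\Sect(G,\A^\oo)$, which extends to isometric
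$^*$-isomorphisms
\begin{gather*}
  L^1_I(G,\A)^\op\cong L^1_I(G,\A^\oo),\qquad C^*(G,\A)^\op\cong C^*(G,\A^\oo),\\
  C^*_\red(G,\A)^\op\cong C^*_\red(G,\A^\oo).
\end{gather*}
\end{theorem}

\begin{proof}
As before, composition with inversion is a linear homeomorphism preserving $\|\cdot\|_I$,
and $(\xi^\oo)^\oo=\xi$.

Fix $x\in G^0$. The formula $(J\eta)(g)\defeq\eta(g)^*$ defines a conjugate-linear
bijection $J\colon\Sect(G_x,\A)\to\Sect(G_x,\A^\oo)$ with
\[
  \braket{J\zeta}{J\eta}=\int\zeta(h)\circ\eta(h)^*\dd\lambda_x(h)=\braket{\eta}{\zeta}.
\]
So $J$ extends to an isometry of $L^2(G_x,\A)$ onto $L^2(G_x,\A^\oo)$, and for adjointable
$T$ the operator $JTJ^{-1}$ has adjoint $JT^*J^{-1}$. Thus $T^\tp\defeq JT^*J^{-1}$ obeys
the rules~\eqref{eq:rules}. For $\eta\in\Sect(G_x,\A)$ and $g\in G_x$,
\begin{equation}\label{eq:fell}
\begin{split}
  (\pi_x(\xi^\oo)J\eta)(g)
    &=\int\eta(h)^*\,\xi(hg^{-1})\dd\lambda_x(h)\\
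    &=\Big(\int\xi^*(gh^{-1})\,\eta(h)\dd\lambda_x(h)\Big)^*
     =(J\pi_x(\xi^*)\eta)(g).
\end{split}
\end{equation}
That is, $\pi_x(\xi^\oo)=\pi_x(\xi)^\tp$. As the regular representations of $\A^\oo$
separate points, $\xi\mapsto\xi^\oo$ reverses products and preserves the involution and
$\|\cdot\|_\red$.

If $\pi$ is a $\|\cdot\|_I$-contractive $^*$-representation of $\Sect(G,\A^\oo)$ on a
Hilbert space, then $\xi\mapsto\pi(\xi^\oo)^\tp$ is one of $\Sect(G,\A)$. Hence
$\|\xi^\oo\|_\univ\le\|\xi\|_\univ$, and exchanging $\A$ with $\A^\oo$ gives equality. The
isomorphism therefore extends to the three completions.
\end{proof}

\begin{remark}\label{rem:faithful}
Separation of points is only a convenience in these proofs, because \eqref{eq:fell} holds
at every $g\in G_x$. Given $\zeta\in\Sect(G,\A)$, take $\eta=\zeta^*|_{G_x}$, so that
$J\eta=\zeta^\oo|_{G_x}$. Then \eqref{eq:fell} reads
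\[
  (\xi^\oo*\zeta^\oo)(g)=\big((\xi^**\zeta^*)(g)\big)^*=(\zeta*\xi)^\oo(g).
\]
Moreover, $(\xi^*)^\oo$ and $(\xi^\oo)^*$ both take the value $\xi(g)^*$ at $g$. For the
trivial line bundle $\A=G\times\C$, which is canonically identified with $\A^\oo$, these
are the algebraic assertions of Theorem~\ref{thm:groupoid}.
\end{remark}

\end{document}
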